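\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Logic}{\mathcal{L}}
\newcommand{\FO}{\mathcal{FO}}
\newcommand{\IFP}{\mathcal{IFP}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tu}{\mathrm{tu}}
\newcommand{\rl}{\mathrm{rl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\E}{\mathbb{E}}

\title{Random graphs and Lindstr\"om quantifiers:\\ a dichotomy for languages with recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the graph properties that can be added to fixed-point logic without destroying the zero-one law for $G(n,p)$ with $p$ constant. A regular language closed under inflationary induction obeys the zero-one law, or even the limit law, if and only if each of its formulas is almost surely equivalent to a quantifier free one. The reason is that any formula which separates two tuples of the same atomic type, with probability bounded away from zero, can be used to define a linear order with probability arbitrarily close to one. The result is a necessary and sufficient criterion for arbitrary Lindstr\"om quantifiers. We prove that rigidity meets the criterion, even when the quantifier is applied to graphs defined on tuples modulo an equivalence relation. So the rigidity half of a question of Blass and Harary has a positive answer in a language closed under recursion and under all interpretations.
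\end{abstract}

\section{Introduction}

\subsection{Motivation and definitions}
Almost every graph is connected, Hamiltonian and rigid, and almost no graph is planar or 3-colorable. A logical zero-one law accounts for such facts in bulk. It exhibits a language in which every sentence is almost always true or almost always false. This paper asks how much such a language can say.

Throughout, $0<p<1$ is a constant and $G(n,p)$ is the random graph on $\{1,\dotsc,n\}$ whose edges are present independently with probability $p$. An event holds \emph{a.a.s.}\ if its probability tends to one. The first order language with equality and adjacency is denoted by $\FO$. The \emph{atomic type} of a tuple of vertices records which of its entries are equal and which are adjacent.

\begin{definition}
A language obeys the \emph{limit law} if $\Pr[G(n,p)\models\psi]$ converges for each of its sentences $\psi$. It obeys the \emph{zero-one law} if moreover each limit is $0$ or $1$. It \emph{collapses} if for each of its formulas $\varphi(\bar z)$ there is a quantifier free formula $\theta(\bar z)$, possibly a truth constant, such that $\forall\bar z.\,(\varphi\leftrightarrow\theta)$ holds a.a.s.
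\end{definition}

Collapse implies the zero-one law, and the zero-one law implies the limit law. Our main result is that both implications reverse as soon as the language can iterate its own definitions.

\subsection{Previous results}
Glebski\u{\i} et al.\ \cite{GKLT} and Fagin \cite{Fagin} proved that $\FO$ collapses. The zero-one law extends to fixed-point logic \cite{BGK} and to infinitary logic with finitely many variables \cite{KV}. Blass and Harary \cite{BH} asked for a language with a zero-one law that expresses Hamiltonicity or rigidity. (A graph is \emph{rigid} if its only automorphism is the identity.)

Dawar and Gr\"adel \cite{DG} studied this question through Lindstr\"om quantifiers. They showed that the quantifier for Hamiltonicity destroys the zero-one law, while the quantifier for rigidity preserves it when applied to graphs defined on single vertices. For graphs defined on tuples they proved the law for properties closed under substructures, a condition that rigidity does not satisfy. Their positive results extend to infinitary logic. Further sufficient conditions for eliminating a quantifier were given by Kaila \cite{Kaila}.

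Haber and Shelah \cite{HS} proved the law for connectivity and chromatic number on tuples, and showed that Hamiltonicity interprets arithmetic. They proposed to sort graph properties into three levels: those that keep the zero-one law, those that keep only the limit law, and those that keep neither. They also raised the problem of finding general criteria. Haber, Hershko, Mirabi and Shelah \cite{HHMS} gave a sufficient condition for failure, namely the ability to say that two definable sets have equal size.

The question of how far a language with a zero-one law can exceed $\FO$, and in particular how the law relates to defining a linear order, was studied by Niemist\"o \cite{Nie}, mostly for $\FO$ with generalized quantifiers. Shelah \cite{Sh} used a randomly chosen quantifier to obtain an extension of $\FO$ that obeys the zero-one law and does not collapse. So collapse is not a necessary condition in general.

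The closest predecessor of our main theorem is due to Hella, Kolaitis and Luosto \cite{HKL}. Building on canonical labeling algorithms such as that of \cite{BES}, they showed that fixed-point logic with counting, or just with parity, defines a linear order on almost all graphs. Without recursion, parity is much weaker and obeys a modular limit law \cite{KK}. We show that in the theorem of \cite{HKL} parity can be replaced by any formula that is almost surely nontrivial.

\subsection{Regular languages, Lindstr\"om quantifiers and recursion}
Formulas may have free vertex variables and free relation variables, and their truth is invariant under isomorphism. The laws above refer to formulas with no free relation variables.

A \emph{scheme} $\Phi$ consists of three formulas with parameters $\bar z$. The first defines a set of $l$-tuples, the second an equivalence relation on this set, and the third an adjacency relation on the classes. If they do define a graph in $G$ at $\bar z=\bar a$, we denote it by $\Phi(G,\bar a)$. The scheme is \emph{simple} if $l=1$ and the equivalence relation is equality. For a graph property $P$, the Lindstr\"om quantifier $Q_P$ forms the formula $Q_P\Phi(\bar z)$, which says that $\Phi(G,\bar z)$ is defined and has $P$.

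\begin{definition}
A language $\Logic$ is \emph{regular} if it contains the atomic formulas and is closed under Boolean connectives, vertex quantifiers and substitution. Substitution means the following. Let $\varphi(\bar y)\in\Logic$ have no free relation variables, and let $\Phi$ be a simple scheme of formulas of $\Logic$. Then some formula of $\Logic$ says that $\Phi(G,\bar z)\models\varphi(\bar y)$.

A regular language is \emph{inductive} if it is also closed under simultaneous inflationary induction. That is, given finitely many formulas $\varphi_i(\bar X,\bar x_i,\bar z)\in\Logic$, start with empty relations $X_i$ and repeatedly add to each $X_i$ the tuples that satisfy $\varphi_i$. Then the limit relations are definable in $\Logic$.
\end{definition}

Let $\PP$ be a family of graph properties. We write $\IFP^\tu(\PP)$ for the closure of $\FO$ under first order operations, inflationary induction and the quantifiers $Q_P$ with $P\in\PP$. This language is inductive. In $\Logic_\infty^\tu(\PP)$ induction is replaced by infinite conjunctions and disjunctions, and each formula uses finitely many variables and finitely many members of $\PP$. The usual unfolding of the stages shows that it contains $\IFP^\tu(\PP)$; see \cite{KVaa}. If only simple schemes are allowed we write $\rl$ in place of $\tu$, following \cite{HS}.

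\begin{definition}
A graph property $P$ is \emph{tame} if for every quantifier free scheme $\Phi$ and every atomic type $\tau$ of its parameters, one of the following holds: a.a.s.\ all tuples of type $\tau$ satisfy $Q_P\Phi$, or a.a.s.\ none does. It is \emph{simply tame} if this holds for the simple quantifier free schemes.
\end{definition}

Tameness involves a single application of $P$, to explicitly described random graphs. It may depend on $p$.

\subsection{Results}
\begin{theorem}\label{thm:main}
For every inductive language, the limit law, the zero-one law and collapse are equivalent.
\end{theorem}

Say that a formula $\varphi(\bar z)$ \emph{splits} a graph if it holds for one tuple and fails for another tuple of the same atomic type. Theorem~\ref{thm:main} comes from the following stronger statement.

\begin{theorem}\label{thm:order}
Let $\Logic$ be inductive, let $\varphi\in\Logic$, and suppose that
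\[ c=\liminf_{n\to\infty}\Pr[\varphi\text{ splits }G(n,p)]>0. \]
For every $\epsilon>0$ there is a formula $\lambda(x,y,\bar w)\in\Logic$ such that, for all large $n$, with probability at least $1-\epsilon$ some choice of $\bar w$ makes $\lambda$ a linear order of all the vertices. If $c=1$, then a single formula does this a.a.s.
\end{theorem}

The first consequence is a criterion that applies to every graph property.

\begin{corollary}\label{cor:criterion}
For a family $\PP$ of graph properties the following are equivalent.
\begin{enumerate}
\item Every member of $\PP$ is tame.
\item $\Logic_\infty^\tu(\PP)$ obeys the zero-one law.
\item $\IFP^\tu(\PP)$ obeys the zero-one law.
\item $\IFP^\tu(\PP)$ obeys the limit law.
\end{enumerate}
The same holds with $\rl$ and ``simply tame''.
\end{corollary}

The second consequence describes what recursion does to examples such as Shelah's.

\begin{corollary}\label{cor:gap}
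Let $\Logic$ be a regular language that obeys the zero-one law and does not collapse. Then every inductive language containing $\Logic$ a.a.s.\ defines a linear order with parameters, and every polynomial time graph property is a.a.s.\ equivalent to one of its sentences.
\end{corollary}

Finally we apply the criterion to the other property named by Blass and Harary.

\begin{theorem}\label{thm:rigid}
Rigidity is tame.
\end{theorem}

\begin{corollary}\label{cor:all}
Let $\PP$ consist of rigidity, connectivity and all properties closed under induced subgraphs. Then $\Logic_\infty^\tu(\PP)$ and $\IFP^\tu(\PP)$ obey the zero-one law.
\end{corollary}

\subsection{Discussion}
Theorem~\ref{thm:main} is a maximality theorem in the style of Lindstr\"om: on almost all graphs, no inductive language with the zero-one law is stronger than $\FO$. In the presence of recursion the middle level proposed in \cite{HS} is empty. Also, two families of quantifiers that each keep the law keep it jointly. By \cite{Sh}, recursion cannot be dropped from Theorem~\ref{thm:main}. Without recursion tameness remains sufficient, but we do not characterize the zero-one law in that setting.

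Theorem~\ref{thm:rigid} is sensitive to the exact property. For example, two disjoint nonempty cliques form a vertex-transitive graph exactly when they have the same size, so vertex-transitivity can count. The proof shows that whenever a defined graph has an automorphism by such a numerical accident, it has another one that is always present.

We do not know whether the $\epsilon$ in Theorem~\ref{thm:order} can be removed when $0<c<1$.

\subsection{Notation}
The neighborhood of $x$ is $N(x)$, and $G[S]$ is the subgraph induced on $S$. A \emph{$p$-random subset} contains each point independently with probability $p$. To \emph{cut} a set by $d$ vertices is to partition it into $2^d$ pieces according to adjacency to these vertices. Juxtaposition of tuples denotes concatenation. Implied constants may depend on $p$, on the formulas and on the lengths of the tuples under discussion.

\section{Tame properties and rigidity}
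We begin with the easy direction of the criterion, which uses the familiar argument of \cite{KV,DG}. The rest of the section proves Theorem~\ref{thm:rigid} and Corollary~\ref{cor:all}.

\begin{lemma}\label{lem:easy}
If every member of $\PP$ is tame, then $\Logic_\infty^\tu(\PP)$ collapses. The same holds with $\rl$ and ``simply tame''.
\end{lemma}
\begin{proof}
A given formula uses finitely many variables and properties. Up to equivalence there are finitely many quantifier free formulas and schemes in these variables. So a.a.s.\ every application to them of $\exists$, or of one of the relevant $Q_P$, is equivalent to a fixed quantifier free formula. On the graphs where this holds, induction replaces each subformula by a quantifier free formula that does not depend on the graph.
\end{proof}

Fix a quantifier free scheme $\Phi$ and an atomic type $\tau$. Let $R$ be the countable random graph, with vertex set $V$. Recall that $R$ contains every finite graph and that isomorphisms between its finite induced subgraphs extend to automorphisms. Fix a tuple $\bar a$ of type $\tau$ in $R$. From now on automorphisms of $R$ are required to fix $\bar a$. If $\Phi$ does not define a graph in $R$ at $\bar a$, then a.a.s.\ it defines none at any tuple of type $\tau$, and there is nothing to prove. So let $\Gamma=\Phi(R,\bar a)$.

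An \emph{element} is a vertex of $R$ or a vertex of $\Gamma$, the two sets being regarded as disjoint. The automorphisms of $R$ act on tuples of elements, with finitely many \emph{orbits} for each length.

Each element $e$ has a least finite set $\supp(e)\subset V$ that contains $\bar a$ and whose pointwise stabilizer fixes $e$. To check this standard fact, let $S_1,S_2$ be two such sets and let $S_0=S_1\cap S_2$. Every enumerated copy of $S_1$ over $S_0$ names an image of $e$. An automorphism fixing $S_2$ moves $S_1\setminus S_0$ to a set disjoint from it and not joined to it. Hence any two copies in this relative position name the same element. Any two copies have a third in this position to both, so the stabilizer of $S_0$ fixes $e$. Since vertices outside a finite set $S\supseteq\bar a$ have infinite orbits under its pointwise stabilizer, we also have:
\begin{equation}\label{eq:support}
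\text{if $e$ has a finite orbit under this stabilizer, then }\supp(e)\subseteq S.
\end{equation}

The support of a tuple is the union of $\bar a$ and the supports of its entries. For a tuple $C$, an orbit \emph{over $C$} is an orbit of the pointwise stabilizer of $\supp(C)$. The \emph{petal} of $\bar e$ over $C$ is $\supp(\bar e)\setminus\supp(C)$.

Suppose that $\bar u$ and $\bar w$ have disjoint petals over $C$. The orbit of $C\bar u\bar w$ is determined by $C$, the orbits over $C$ of $\bar u$ and $\bar w$ with their petals enumerated, and the edges between the two petals. These edges can be prescribed freely. In particular we may \emph{flip} a pair $xy$ with one end in each petal, that is, pass to the orbit in which only the adjacency of this pair is changed.

Call a sequence of graphs $G_n$, defined for infinitely many orders $n$, \emph{typical} if for every $r$ the following hold for all large $n$.
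\begin{enumerate}
\item[(T1)] Each pattern of adjacency to a set of at most $r$ vertices is realized by at least $\frac12\min(p,1-p)^r n$ other vertices.
\item[(T2)] Take $\lceil\sqrt n\rceil$ vertex sequences of length $r_1\le r$ and as many of length $r_2\le r$, with no vertex used twice. Each of the $2^{r_1r_2}$ patterns of edges occurs between a sequence of the first kind and one of the second.
\end{enumerate}
For fixed $r$ both hold a.a.s. For (T2) note that there are $\exp(O(\sqrt n\ln n))$ choices, each failing with probability $\exp(-\Omega(n))$. Letting $r$ grow slowly, we obtain an a.a.s.\ event such that every sequence of graphs taken from it is typical.

Given a typical sequence and a tuple of type $\tau$ in each $G_n$, embed $G_n$ in $R$ so that this tuple becomes $\bar a$. Say that an element \emph{lies in} $G_n$ if its support does. By (T1), for large $n$ the graph $\Gamma_n=\Phi(G_n,\bar a)$ is the subgraph of $\Gamma$ induced on the vertices that lie in $G_n$. Also by (T1), if $C$ lies in $G_n$, then an orbit over $C$ with petals of size $d$ has $\Theta(n^d)$ members in $G_n$. Only $O(n^{d-1})$ of them have a given vertex in their petal.

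Call an automorphism $h$ of $\Gamma$ \emph{local} if there is a finite $K\subset V$ with $\supp(hw)\subseteq\supp(w)\cup K$ for all vertices $w$ of $\Gamma$.

\begin{lemma}\label{lem:local}
If $\Gamma$ has a nontrivial local automorphism, then in every typical sequence $\Gamma_n$ is nonrigid for all large $n$.
\end{lemma}
\begin{proof}
Enlarge $K$ to contain the support of a vertex moved by $h$. By (T1) we may choose the embedding so that $K\subseteq G_n$. Then $h$ maps the finite graph $\Gamma_n$ injectively into itself, so it restricts to a nontrivial automorphism.
\end{proof}

We aim for the converse. Suppose that in some typical sequence each $\Gamma_n$ has a nontrivial automorphism $\sigma_n$. Extend $\sigma_n$ by the identity on the vertices of $G_n$. Call a union of orbits \emph{invariant} if its restriction to $G_n$ is preserved by $\sigma_n$ for all large $n$. The set $V$, equality and the adjacency of $\Gamma$ are invariant. Invariant relations are closed under first order operations; for projections this uses (T1).

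Let $\MM$ be the structure on the set of elements whose relations are all the invariant ones. It has quantifier elimination and finitely many types of each length. So it is $\aleph_0$-categorical, and tuples of the same type are conjugate under its automorphisms (see \cite{Hodges}). The words \emph{type}, \emph{conjugate} and \emph{elementary}, and the algebraic closure $\acl$, will always refer to $\MM$. Each type is an invariant union of orbits.

Let $\dim(\bar e/C)$ be the largest size of the petal of a conjugate of $\bar e$ over $C$. Call $\bar e$ \emph{generic} over $C$ if its own petal has this size. Generic conjugates always exist, and the dimension is zero exactly when $\bar e\subseteq\acl(C)$. Enlarging $C$ cannot increase the dimension. Write $\bar e\perp_C\bar f$ if $\dim(\bar e\bar f/C)=\dim(\bar e/C)+\dim(\bar f/C)$.

\begin{lemma}\label{lem:dim}
\begin{enumerate}
\item[(a)] $\dim(\bar e/C)$ depends only on the type of $(C,\bar e)$, and $\dim(\bar e\bar f/C)=\dim(\bar e/C)+\dim(\bar f/C\bar e)$.
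\item[(b)] $\bar e\bar f$ is generic over $C$ if and only if $\bar e$ is generic over $C$ and $\bar f$ is generic over $C\bar e$. In particular subtuples of generic tuples are generic.
\item[(c)] Tuples $\bar e,\bar f$ are both generic over $C$ with disjoint petals if and only if $\bar e\bar f$ is generic over $C$ and $\bar e\perp_C\bar f$.
\item[(d)] $\bar e\perp_C\bar f$ if and only if $e_i\perp_C f_j$ for all entries $e_i,f_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be the type of $(C,\bar e)$ and let $C'$ lie in $G_n$ and have the type of $C$. The number of tuples $\bar e'$ in $G_n$ with $(C',\bar e')\in\rho$ is $\Theta(n^d)$. Here $d$ is their dimension over $C'$, and it depends only on the orbit of $C'$. Since $\sigma_n$ preserves this number, each value of $d$ defines an invariant relation on $C'$. This proves the first part of (a), and counting pairs proves the second.

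Petal sizes add in the same way as dimensions and are bounded by them, which gives (b). Part (c) follows from (b) and the inequality $\dim(\bar e\bar f/C)\le\dim(\bar e/C)+\dim(\bar f/C)$. For (d), replace $\bar e\bar f$ by a generic conjugate and apply (b) and (c).
\end{proof}

The next lemma is where the randomness of $G_n$ is used. It says that $\MM$ cannot see the edges at a vertex that it cannot locate.

\begin{lemma}\label{lem:flip}
Let $\bar u,\bar w$ be generic over $C$ with disjoint petals. Let $x$ be in the petal of $\bar u$ and $y$ in the petal of $\bar w$. If $x\perp_C\bar u$, then flipping $xy$ does not change the type of $(C,\bar u,\bar w)$.
\end{lemma}
\begin{proof}
Suppose that it does. Let $\mathcal U,\mathcal W$ be the types of $(C,\bar u)$ and $(C,\bar w)$, and let $d=\dim(\bar w/C)$.

Consider $(C',\bar w')\in\mathcal W$ with $\bar w'$ generic over $C'$. Call a vertex $y'$ of its petal \emph{visible} if there is a witness $(\bar u',x')$ of the following kind. We have $(C',\bar u')\in\mathcal U$, the tuple $\bar u'$ is generic over $C'$, its petal contains $x'$ and is disjoint from that of $\bar w'$, and flipping $x'y'$ changes the type of $(C',\bar u',\bar w')$. Let $\pi(C',\bar w')$ be the set of visible vertices.

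\medskip\noindent{\bf Claim.} Let $C'$ lie in $G_n$ and have the type of $C$, and write $\sigma=\sigma_n$. For all but $O(n^{d-1/2})$ of the tuples $\bar w'$ in $G_n$ with $(C',\bar w')\in\mathcal W$, the sets $\pi(C',\bar w')$ and $\pi(\sigma C',\sigma\bar w')$ are defined and equal.

\medskip\noindent{\bf Proof of the claim.} Let $K=\supp(C',\sigma C')$. The \emph{double petal} of a tuple $\bar w'$ is $\supp(\bar w',\sigma\bar w')\setminus K$. Call $\bar w'$ \emph{ordinary} if it is generic over $C'$, its image is generic over $\sigma C'$, and both petals avoid $K$. All but $O(n^{d-1})$ of our tuples are ordinary, and each vertex belongs to $O(n^{d-1})$ double petals. Call a family of ordinary tuples \emph{uniform} if their double petals are pairwise disjoint and the pairs $(\bar w',\sigma\bar w')$, with their double petals enumerated, lie in one orbit over $(C',\sigma C')$.

Suppose that $\pi(C',\bar w')\not\subseteq\pi(\sigma C',\sigma\bar w')$ for more than $Ln^{d-1/2}$ ordinary tuples, where $L$ is a large constant. Greedy selection and the pigeonhole principle give a uniform family of $\lceil\sqrt n\rceil$ of them. The inclusion fails at a fixed position $y'$ of their double petals. Choose a witness $(\bar u',x')$ for this position. Its orbit over $C'$ has $\Theta(n^{d'})$ members in $G_n$, where $d'=\dim(\bar u/C)\ge1$. By the same counting, this orbit contains a uniform family of $\lceil\sqrt n\rceil$ tuples whose double petals avoid those of the first family.

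By (T2) we can choose two pairs $(\bar u',\bar w')$ from these families such that the edges between the double petals differ only at $x'y'$, and such that the petals of the first pair are joined as in the witness. The two tuples $(C',\bar u',\bar w')$ have different types, and hence so do their images under $\sigma$. The orbits of the images can differ only by the flip of $x'y'$. So $x'$ is in the petal of $\sigma\bar u'$, $y'$ is in the petal of $\sigma\bar w'$, and $y'\in\pi(\sigma C',\sigma\bar w')$. This is a contradiction. The reverse inclusion follows by using $\sigma^{-1}$, and the claim is proved.

\medskip
Now let $U=(\bar u_1,\dotsc,\bar u_m)$ be a tuple and let $S$ be a tuple from $V$. To a generic $\bar w'$ with $(C,\bar w')\in\mathcal W$ attach two objects. The first is the list $v$ of the types of $(C,\bar u_i,\bar w')$ for $i\le m$. The second is the multiset $\mu$ of the adjacency vectors to $S$ of the vertices in $\pi(C,\bar w')$. Let $\Lambda(C,U,S)$ be the set of pairs $(v,\mu)$ that arise from tuples $\bar w'$ whose petal avoids $\supp(U,S)$. This set depends only on the orbit of $(C,U,S)$. In $G_n$ each of its pairs arises from $\Theta(n^d)$ tuples, and any other pair from $O(n^{d-1})$ tuples. As $\sigma_n$ preserves types and fixes $S$, the claim shows that it preserves $\Lambda$. Therefore $\Lambda$ depends only on the type of $(C,U,S)$.

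Take the $\bar u_i$ to be copies of $\bar u$ over $C$ with disjoint petals, and let $x_i$ be the copies of $x$. Let $S$ enumerate the union of these petals. Then $v$ is determined by the orbit of $\bar w'$ over $C$ and by the edges between $S$ and the visible vertices. So each $\mu$ occurs in $\Lambda(C,U,S)$ with at most $L'$ lists $v$, where $L'$ does not depend on $m$.

We have $x_i\perp_C\bar u_i$ by assumption, and $x_i\perp_C\bar u_j$ for $j\ne i$ by Lemma~\ref{lem:dim}(c). Part (d) gives $x_i\perp_C U$, so $\dim(x_i/CU)=1$. Let $S'$ be a generic conjugate of $S$ over $CU$. Each entry of $S'$ is generic over $CU$, whereas $x_i$ has an empty petal over $CU$. Hence no $x_i$ occurs in $S'$.

Finally choose a copy $\bar w'$ of $\bar w$ over $C$ whose petal avoids $\supp(U,S')$. Join it to each $\bar u_i$ as $\bar w$ is joined to $\bar u$, except that the $m$ pairs $x_iy'$ are chosen freely, where $y'$ is the copy of $y$. Keep all the other edges to $S'$ fixed. This gives $2^m$ lists $v$ with the same $\mu$ in $\Lambda(C,U,S')=\Lambda(C,U,S)$, which is impossible when $2^m>L'$.
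\end{proof}

We now look for two elements whose exchange disturbs as little as possible. The idea resembles the coordinatization of $\aleph_0$-categorical stable structures \cite{CHL}, but no result of that theory is needed.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We show that under our supposition $\Gamma$ has a nontrivial local automorphism. This suffices. If the supposition holds for no typical sequence, then a.a.s.\ $\Phi(G(n,p),\bar a)$ is rigid for all tuples of type $\tau$. Otherwise, by Lemma~\ref{lem:local}, a.a.s.\ it is rigid for none.

We first find a set $Y\supseteq V$ definable in $\MM$ over a finite tuple $C$, elements $e\ne e'$, and an automorphism $h$ of $\MM$ such that
\begin{equation}\label{eq:goal}
h\text{ fixes $Y$ pointwise},\qquad h(e)=e',\qquad \acl(Y\cup\{e,e'\})=\MM .
\end{equation}
We use the fact that an elementary bijection between two sets extends to one between their algebraic closures.

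Suppose first that $\acl(V)=\MM$. Choose $w_n$ moved by $\sigma_n$, and take $(e,e')$ in an orbit that contains $(w_n,\sigma_nw_n)$ for infinitely many $n$. Since $\sigma_n$ fixes the vertices of $G_n$, (T1) shows that $e\bar x$ and $e'\bar x$ have the same type for every $\bar x$ from $V$. So the identity on $V$ together with $e\mapsto e'$ is elementary, and \eqref{eq:goal} holds with $Y=V$.

Now suppose that $\acl(V)\neq\MM$. Call $(C,e,e')$ a \emph{swap} if the following hold:
\begin{itemize}
\item $e$ is generic over $C$, $\dim(e/C)>0$, and $e\perp_C x$ for all $x\in V$;
\item $e'$ is in the orbit of $e$ over $C$, and the two petals are disjoint and not joined by an edge.
\end{itemize}
Associate with a swap the set $Y=\{f: f\perp_C ee'\}$ and its complement $X$. The set $Y$ is definable over $Cee'$ and contains $C$ and $V$, while $e,e'\in X$.

The map that fixes $Y$ and exchanges $e$ with $e'$ is elementary. Indeed, let $\bar y$ be a tuple from $Y$, and replace it by a generic conjugate over $Cee'$. By Lemma~\ref{lem:dim}, $\bar y$ and $ee'$ are generic over $C$ with disjoint petals. Every $x$ in the petal of $ee'$ satisfies $x\perp_C ee'$. So by Lemma~\ref{lem:flip} we can delete all edges between these two petals without changing the type. After the deletion, an automorphism of $R$ fixes $C$ and $\bar y$ and exchanges $e$ with $e'$.

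Swaps can be produced as follows. Let $Z\supseteq V$ be definable over a finite $C_0\subseteq Z$, and let $f\notin\acl(Z)$. Choose a finite $C$ with $C_0\subseteq C\subseteq Z$ that minimizes $\dim(f/C)$. This dimension is positive, and $f\perp_C z$ for all $z\in Z$. The same holds for every conjugate of $f$ over $C$, because $Z$ is definable over $C$. A generic conjugate and a suitable copy of it form a swap over $C$. By Lemma~\ref{lem:dim}(d), its set $X$ is disjoint from $Z$.

Taking $Z=V$ shows that swaps exist. Choose one that minimizes $\max_{f\in X}\dim(f/Cee')$. If $\acl(Y\cup\{e,e'\})\ne\MM$, apply the construction with $Z=Y\cup\{e,e'\}$ and $C_0=Cee'$. We get a swap $(C_1,e_1,e_1')$ with $C_1\supseteq Cee'$ and $X_1\subseteq X$. Every $f\in X_1$ satisfies
\[ \dim(f/C_1e_1e_1')<\dim(f/C_1)\le\dim(f/Cee'), \]
contrary to minimality. So the exchange extends to an automorphism of $\MM$, and \eqref{eq:goal} holds, with $Cee'$ as the defining tuple.

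It remains to see that an $h$ satisfying \eqref{eq:goal} is local. Let $K=\supp(C,e,e',he')$. Let $\mathcal H$ be the set of automorphisms of $\MM$ that agree with $h$ on $Y\cup\{e,e'\}$. For a vertex $w$ of $\Gamma$, the set $\mathcal Hw$ is finite, since $w$ is algebraic over $Y\cup\{e,e'\}$. An automorphism $g$ of $R$ that fixes $K\cup\supp(w)$ pointwise preserves $Y$, so $g\mathcal Hg^{-1}=\mathcal H$ and $g\mathcal Hw=\mathcal Hw$. By \eqref{eq:support}, $\supp(hw)\subseteq K\cup\supp(w)$. The restriction of $h$ to $\Gamma$ is nontrivial because $h$ fixes $V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By Lemma~\ref{lem:easy} and Theorem~\ref{thm:rigid}, it is enough to recall why the other properties are tame (compare \cite{DG,HS}). In a typical sequence $\Gamma_n$ is an induced subgraph of $\Gamma$, and it eventually contains a copy of any given finite induced subgraph of $\Gamma$. This settles properties closed under induced subgraphs. Since there are finitely many orbits of pairs, the finite distances in $\Gamma$ are bounded. By (T1), $\Gamma_n$ is then eventually connected if and only if $\Gamma$ is.
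\end{proof}

\section{Linear order}
In this section we prove Theorem~\ref{thm:order} and deduce the remaining results. Fix $\Logic$, $\varphi(z_1,\dotsc,z_k)$ and $c$ as in that theorem.

We know nothing about $\varphi$ except that it splits. We first turn it into a coin. Given a set $B$ whose edges have not yet been examined, the coin is a function of $N(x)\cap B$ that has a fair chance of being nonconstant. It may be extremely lopsided. Tossing it for the vertices of a reservoir produces new unexamined sets, and these produce new coins. We show that this branching process survives until the coins together distinguish all vertices.

\begin{lemma}\label{lem:coin}
There is a formula $\gamma(X,\bar u,x)\in\Logic$, with $X$ a set variable, that has the following properties. Let $B$ be a set of $m$ vertices and let $\bar u,x$ be distinct vertices outside $B$.
\begin{enumerate}
\item The truth value of $\gamma(B,\bar u,x)$ depends only on $N(x)\cap B$ and on the \emph{data} of $B$, meaning the edges inside $B$ and between $B$ and $\bar u$.
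\item Given the data, let $\delta\le1/2$ be the probability of the less likely truth value when $N(x)\cap B$ is $p$-random. For random data and every constant $L$,
\[ \liminf_{m\to\infty}\Pr[\delta\ge L/m]\ge c. \]
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:tech}. We call $\gamma(B,\bar u,\cdot)$ the \emph{coin} of $B$ and $\delta$ its \emph{strength}. Its less likely value is called \emph{rare}, with ties broken arbitrarily.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Lemma~\ref{lem:coin} there are a constant $m_0$ and a sequence $L_n\to\infty$ such that, for large $n$ and all $m_0\le m\le n$,
\begin{equation}\label{eq:good}
\Pr[\delta\ge\max(1/m,\,L_n/n)]\ge0.9c .
\end{equation}
Indeed, for any fixed $L$, use the lemma with the constant $1$ when $m\le n/L$ and with the constant $L$ when $m>n/L$.

Let $K>2/c$ be a power of two, and let $\bar b$ be a tuple of $\log_2K$ vertices. Choose $m_1$ so that cutting any fixed set of at least $m_1$ vertices by $\bar b$ gives $K$ pieces of size at least $m_0$ with probability at least $0.9$. A random walk with steps $K-1$ (with probability $c/2$) and $-1$ (otherwise) has positive drift. So there is $\rho<1$ such that, started at $\ell$, it reaches zero with probability at most $\rho^\ell$. Choose $\ell$ with $30\rho^\ell<\epsilon$.

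Set aside a bounded number of distinct vertices as parameters. They are $\bar u$, $\bar b$, and some more that we use to cut all the remaining vertices into disjoint sets. A.a.s.\ each of these sets has at least $\kappa n$ vertices, for a constant $\kappa>0$, and we condition on this. One of the sets is the \emph{target} $T$. Others are assigned to $30$ separate \emph{runs}. Each run receives two \emph{reservoirs} $A,A'$ and a queue of $\ell$ \emph{blocks}.

\medskip\noindent{\bf A run.} Each step does the following.
\begin{enumerate}
\item Take the first block $B$ off the queue and form its coin.
\item Move from $A$ into a new set $D$ all vertices that get the rare value. If there are fewer than $m_1$ of them, also move into $D$ all vertices of $A'$ that get the rare value.
\item Cut $D$ by $\bar b$. Append the pieces of size at least $m_0$ to the queue, in a fixed order.
\end{enumerate}
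A step exposes the data of $B$, the edges between $B$ and the current reservoirs, and the edges between $D$ and $\bar b$. None of these pairs was exposed in an earlier step. So the data of $B$ are random given the past, and given the data, the coin values of the reservoir vertices are independent. No edge between $T$ and a block is exposed.

Let $\delta_i$ be the strength of the $i$-th coin and let $\Sigma_t=\delta_1+\dots+\delta_t$. We stop the run at the first time $t$ at which one of the following occurs:
\begin{enumerate}
\item[(i)] $\Sigma_t\ge0.1\ln n$;
\item[(ii)] $|A|<n^{0.8}$ or $|A'|<\kappa n/2$;
\item[(iii)] $t\ge n^{0.6}$;
\item[(iv)] the queue is empty.
\end{enumerate}
Up to and including that time, $\Sigma_t\le0.1\ln n+1/2$. The run \emph{succeeds} if (i) holds at the stopping time and (ii) does not. We now bound the probabilities of (ii), (iii) and (iv).

For (ii), let $\Pi_t=\prod_{i\le t}(1-\delta_i)$. Then $\Pi_t\ge4^{-\Sigma_t}\ge n^{-0.15}$. If $A_t$ denotes the first reservoir after $t$ steps, then $M_t=|A_t|/\Pi_t$ is a martingale bounded by $n^{1.15}$. Given the past and the $t$-th coin, its increment has variance $M_{t-1}(\Pi_t^{-1}-\Pi_{t-1}^{-1})$. These variances sum to at most $n^{1.3}$. By Doob's inequality, a.a.s.\ $M_t\ge\kappa n/2$ throughout, and hence $|A_t|\ge n^{0.8}$.

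Consider next the reservoir $A'$. A step with $\delta\ge n^{-0.7}$ finds fewer than $m_1$ rare vertices in $A$ with probability $\exp(-\Omega(n^{0.1}))$, so a.a.s.\ no such step touches $A'$. Each other step removes at most $n^{0.3}$ vertices from $A'$ in expectation, and there are $O(n^{0.6})$ steps. So a.a.s.\ $A'$ loses $o(n)$ vertices. Thus (ii) has probability $o(1)$.

For (iii), note that by \eqref{eq:good} each step has $\delta\ge1/|B|$ with conditional probability at least $0.9c$. So, except with probability $o(1)$, a run of length $n^{0.6}$ has at least $cn^{0.6}/2$ such steps. The blocks are disjoint, so their sizes sum to at most $n$. By Cauchy--Schwarz, $\Sigma_t\ge c^2n^{0.2}/4$, which contradicts the bound on $\Sigma_t$. Thus (iii) has probability $o(1)$.

For (iv), each step has $\delta\ge L_n/n$ with conditional probability at least $0.9c$. In that case $|D|\ge m_1$ with probability $1-o(1)$. Indeed, either $A$ supplies enough vertices, or $A'$ supplies a binomial number with mean at least $\kappa L_n/2$. So each step appends $K$ blocks with conditional probability at least $0.81c-o(1)\ge c/2$. The length of the queue dominates the random walk above, and (iv) has probability at most $\rho^\ell$.

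Hence all $30$ runs succeed with probability at least $1-30\rho^\ell-o(1)$.

If $c=1$, take $\ell=1$ and fix an integer $s$. We argue by induction over the first $s$ steps. During these steps $|A|=\Omega(n)$ a.a.s. If the size of the current block tends to infinity in probability, then so does $n\delta$, by Lemma~\ref{lem:coin}. Hence so do $|D|$ and the sizes of all $K$ pieces. Therefore a.a.s.\ the queue has more than $s$ blocks after $s$ steps, and (iv) has probability at most $\rho^s+o(1)$. As $s$ is arbitrary, all runs succeed a.a.s.

\medskip\noindent{\bf The order.} Condition on $30$ successful runs. The values of their coins on the vertices of $T$ are independent, because the blocks are disjoint and their edges to $T$ are unexposed. Two given vertices of $T$ agree on all the coins with probability
\[ \prod\bigl(1-2\delta(1-\delta)\bigr)\le\exp\Bigl(-\sum\delta\Bigr)\le n^{-3}, \]
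where the product and the sum range over all coins of all runs. So a.a.s.\ the sequences of coin values order $T$ lexicographically. Also, by a union bound, a.a.s.\ no two vertices other than the parameters have the same neighborhood in $T$. We order the whole graph by putting the parameters first and comparing these neighborhoods lexicographically.

\medskip\noindent{\bf Definability.} The only operation in a step that is not obviously definable is the choice of the rare value. For each successful run, take as one more parameter a vertex $v$ that is still in $A$ at the stopping time. Up to that time, the rare value of each coin is the one that $v$ does not get. With this rule the run is a simultaneous inflationary induction on the following relations:
\begin{itemize}
\item the set of vertices removed from the reservoirs;
\item the set of vertices ever queued, and the relation ``lies in an earlier block than'' on it;
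\item the set of vertices whose block has been taken off the queue;
\item the strict lexicographic comparison on $T$ by the coins formed so far.
\end{itemize}
Each of these relations only grows, and one step is described by first order operations and $\gamma$. The induction ignores the stopping rule and goes on until the queue is empty, but further coins only refine the comparison on $T$. Combining the $30$ comparisons lexicographically and extending the result to the whole graph are first order operations. This gives $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Logic$ be inductive and obey the limit law. We must show that it collapses. For each formula $\varphi$, the statement ``$\varphi$ splits the graph'' is a sentence of $\Logic$, so its probability has a limit $c$. Suppose that $c>0$, and take $\lambda$ from Theorem~\ref{thm:order} with $\epsilon=1/2$. Using induction we can write the sentence ``for some $\bar w$, $\lambda$ is a linear order whose last element is in an even position''. Its probability is $0$ for odd $n$ and at least $1/2$ for large even $n$. This contradiction shows that every formula splits with probability $o(1)$.

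Next let $\psi$ be a sentence with limiting probability $\beta$. Let $\varphi(z_1,z_2)$ say that $\psi$ holds in the subgraph induced on $N(z_1)\setminus(N(z_2)\cup\{z_2\})$. Given the edges at the vertices $1$ and $2$, the formulas $\varphi(1,2)$ and $\varphi(2,1)$ refer to independent random graphs, whose orders tend to infinity in probability. The two pairs have the same atomic type. So $\varphi$ splits with probability at least $2\beta(1-\beta)-o(1)$, which forces $\beta\in\{0,1\}$.

Finally, for any formula $\varphi$ and atomic type $\tau$, the sentence ``some tuple of type $\tau$ satisfies $\varphi$'' has limiting probability $0$ or $1$. Since $\varphi$ a.a.s.\ does not split, it is a.a.s.\ equivalent to the disjunction of the types for which this limit is $1$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:criterion} and~\ref{cor:gap}]
In Corollary~\ref{cor:criterion}, (1) implies (2) by Lemma~\ref{lem:easy}, and (2)$\Rightarrow$(3)$\Rightarrow$(4) is clear. If (4) holds, then by Theorem~\ref{thm:main} each $Q_P\Phi$ is a.a.s.\ equivalent to a quantifier free formula, which gives (1). The same argument applies to simple schemes.

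In Corollary~\ref{cor:gap}, each formula of $\Logic$ splits with limiting probability $0$ or $1$. If this limit were always $0$, then $\Logic$ would collapse by the last paragraph of the previous proof. So Theorem~\ref{thm:order} applies with $c=1$. On ordered graphs, inflationary induction expresses every polynomial time property, by the Immerman--Vardi theorem (see \cite{EF}). We substitute $\lambda$ for the order and quantify existentially over the $\bar w$ that make it one.
\end{proof}

\subsection{Two technical lemmas and the coin}\label{sec:tech}
The tuples that $\varphi$ separates may be very exceptional, whereas the coin has to work with parameters chosen in advance. The first lemma moves the variation of $\varphi$ into edges that come from outside a fixed graph. The second shows that a bounded number of vertex quantifiers can find this variation.

Let $H$ be a graph on a set $Y$, let $\tau$ be an atomic type of $\bar z=(z_1,\dotsc,z_k)$, and let $\omega=(\omega_0,\dotsc,\omega_k)$ be a sequence of subsets of $Y$. Add to $H[\omega_0]$ a tuple $\bar z$ of new vertices of type $\tau$, and join $z_l$ to $\omega_l\cap\omega_0$. If $\tau$ identifies several variables, use the least of their indices. Let $F_\tau(H,\omega)\in\{0,1\}$ be the truth value of $\varphi(\bar z)$ in the resulting graph. Put
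\[ g_{\tau,e}(H)=\Pr_\omega[F_\tau(H,\omega)=e], \]
where the $\omega_l$ are independent and $p$-random.

\begin{lemma}\label{lem:poly}
Let $H=G(m,p)$. With probability at least $c-o(1)$ there is a $\tau$ such that both $g_{\tau,0}(H)$ and $g_{\tau,1}(H)$ are at least $m^{-3k-3}$.
\end{lemma}
\begin{proof}
Let $S$ be a $p$-random set of vertices, and let $s(H)$ be the probability over $S$ that $\varphi$ splits $H[S]$. Then $\E s(H)\ge c-o(1)$. As $s(H)\le1$, we have $s(H)\ge1/m$ with probability at least $c-o(1)$.

For a tuple $\bar z$ in $H$, let $h_e(H,\bar z)$ be the probability, given $\bar z\subseteq S$, that $\varphi(\bar z)$ has the value $e$ in $H[S]$. There are $m^{2k}$ pairs of tuples. So if $s(H)\ge1/m$, there are tuples $\bar z^0,\bar z^1$ of a common type $\tau$ with $h_e(H,\bar z^e)\ge m^{-2k-1}$ for $e=0,1$.

Now fix a tuple $\bar z$ and condition on $H-\bar z$ and on the type $\tau$ of $\bar z$. The conditional mean of $h_e(H,\bar z)$ is $g_{\tau,e}(H-\bar z)$. By Markov's inequality and a union bound, with probability $1-O(1/m)$ we have $h_e(H,\bar z)\le m^{k+1}g_{\tau,e}(H-\bar z)$ for all $\bar z$ and $e$, where $\tau$ is the type of $\bar z$. Finally, $\omega_0$ avoids $\bar z^e$ with probability at least $(1-p)^k$. Hence
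\[ g_{\tau,e}(H)\ge(1-p)^k g_{\tau,e}(H-\bar z^e)\ge(1-p)^km^{-3k-2}.\qedhere \]
\end{proof}

We use the following consequence of the General Hypercontractivity Theorem \cite[Chapter 10]{OD}.

\begin{theorem}\label{thm:hyper}
For every finite probability space $\Omega$ and every $\eta>0$ there is $\rho_0>0$ with the following property. Let $\omega$ be a random point of a finite power $\Omega^Y$. Obtain $\omega'$ by keeping each coordinate independently with probability $\rho\le\rho_0$ and resampling the others. Then every $\mathcal E\subseteq\Omega^Y$ satisfies $\Pr[\omega,\omega'\in\mathcal E]\le\Pr[\omega\in\mathcal E]^{2-\eta}$.
\end{theorem}

We regard a sequence $\omega$ of subsets of $Y$ as a point of $\Omega^Y$, where $\Omega=\{0,1\}^{k+1}$ carries the $p$-biased measure. Cut $Y$ by $d$ outside vertices into $Y_1,\dotsc,Y_{2^d}$, and let $J=\{1,\dotsc,2^d\}\times\{0,\dotsc,k\}$. A tuple $\bar x=(x_t)_{t\in J}$ of vertices outside $Y$ defines a point $\omega(\bar x)$ by
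\[ \omega_l(\bar x)=\bigcup_{i}\bigl(N(x_{i,l})\cap Y_i\bigr). \]

\begin{lemma}\label{lem:hit}
For every $C\ge1$ there is a $d$ such that the following holds for every constant $\kappa>0$. Let $\mathcal E\subseteq\Omega^Y$ have probability $\mu\ge m^{-C}$. Let $W_t$, for $t\in J$, be disjoint sets of at least $\kappa m$ vertices that avoid $Y$ and the $d$ cutting vertices. If the edges leaving $Y$ are random, then with probability $1-O(m^{-1/2})$ some $\bar x\in\prod_tW_t$ has $\omega(\bar x)\in\mathcal E$.
\end{lemma}
\begin{proof}
Take $\rho_0$ from Theorem~\ref{thm:hyper} with $\eta=1/(2C)$, and choose $d$ so that $(C+1)\max(p,1-p)^d\le\rho_0$. Let $Z$ count the tuples $\bar x$ with $\omega(\bar x)\in\mathcal E$. Each tuple is counted with probability $\mu$.

Consider the pairs $\bar x,\bar x'$ that agree exactly on a set $I\subseteq J$. They form at most a $(\kappa m)^{-|I|}$ fraction of all pairs. Let $\mu_I$ be the probability that both tuples are counted. If $I$ is empty, then $\mu_I=\mu^2$. If $|I|\ge C+1$, then $\mu_I\le\mu\le m^C\mu^2$.

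Suppose that $1\le|I|<C+1$. Given the cut, $\omega(\bar x)$ and $\omega(\bar x')$ share the bits $(y,l)$ with $y\in Y_i$ and $(i,l)\in I$, and are otherwise independent. The probability that both lie in $\mathcal E$ is the mean square of the conditional probability of $\mathcal E$ given the shared bits. By Jensen's inequality it can only increase if more bits are shared. So let us share all bits of every $y$ whose piece $Y_i$ occurs in $I$. The cut is random, so each $y$ is of this kind independently, with a common probability that is at most $\rho_0$. Theorem~\ref{thm:hyper} gives $\mu_I\le\mu^{2-\eta}\le m^{1/2}\mu^2$.

Summing over $I$, we get $\E Z^2\le(1+O(m^{-1/2}))(\E Z)^2$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
Take $d$ from Lemma~\ref{lem:hit} with $C=3k+3$, and number the set $J$ as $1,\dotsc,r$. The parameters $\bar u$ come in four groups.
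\begin{itemize}
\item The first group cuts $B$ into pieces, among which we name $Y,W_1,\dotsc,W_r$.
\item The second consists of $d$ vertices that cut $Y$.
\item The third consists of $k$ vertices that play the role of the new vertices $\bar z$ in the definition of $F_\tau$. Their true edges are ignored.
\item The fourth consists of reference vertices $u_1,\dotsc,u_r$.
\end{itemize}
Let $H$ be the graph induced on $Y$, and put $f_\tau(\bar x)=F_\tau(H,\omega(\bar x))$. This is the truth value of $\varphi$ in a graph given by a simple first order scheme in $X$, $\bar u$ and $\bar x$. So it is expressible in $\Logic$ by substitution.

With probability $1-o(1)$ as $m\to\infty$, the sets $Y$ and $W_t$ have size $\Theta(m)$. By Lemmas~\ref{lem:poly} and~\ref{lem:hit}, with probability at least $c-o(1)$ some $f_\tau$ takes both values on $W_1\times\dots\times W_r$.

For each $\tau$, each $e\in\{0,1\}$ and each $t\le r$, define a \emph{candidate} $\beta_{\tau,e,t}(x)$ by the formula
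\[ \exists x_{t+1}\in W_{t+1}\dotsb\exists x_r\in W_r.\ \ f_\tau(u_1,\dotsc,u_{t-1},x,x_{t+1},\dotsc,x_r)=e . \]
Let $D$ be the set of vertices of $W_t$ that satisfy it. The candidate is \emph{active} if $D\ne\varnothing$ and $\beta_{\tau,e,t}(u_t)$ is false.

If $f_\tau$ takes both values on the product, then an active candidate exists. To see this, choose $e\ne f_\tau(u_1,\dotsc,u_r)$. Then $\beta_{\tau,e,r}(u_r)$ is false, so there is a least $t$ for which $\beta_{\tau,e,t}(u_t)$ is false. Its set $D$ is nonempty, by the assumption on $f_\tau$ if $t=1$, and because $\beta_{\tau,e,t-1}(u_{t-1})$ is true if $t>1$.

Order the candidates in some fixed way. Using the first active candidate $\beta$ and its set $D$, define
\[ \gamma(B,\bar u,x)\iff\beta(x)\ \vee\ D\subseteq N(x). \]
If no candidate is active, let $\gamma$ be false. This is a formula of $\Logic$, and it has the first property required in the lemma.

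For the second property fix $\eta>0$ and a candidate $\beta=\beta_{\tau,e,t}$. Condition on all the data except the edges from $Y$ to $W_t\cup\{u_t\}$. This determines $\beta(x)$ as a function of $N(x)\cap Y$. Let $q$ be the probability that it is true for a $p$-random neighborhood. The probability that $1-q<\eta$ and $\beta(u_t)$ is false is at most $\eta$. By Markov's inequality, the probability that $|D|>qm/\eta$ is at most $\eta$. The number of candidates is a constant. So with probability at least $c-O(\eta)-o(1)$ there is an active candidate, and the first one satisfies
\[ 1-q\ge\eta,\qquad 1\le|D|\le qm/\eta . \]

Assume this. The two disjuncts of $\gamma$ depend on the edges from $x$ to the disjoint sets $Y$ and $D$, so they are independent. Hence $\gamma$ is false with probability $(1-q)(1-p^{|D|})\ge\eta(1-p)$. It is true with probability at least
\[ \max\bigl(q,\ p^{qm/\eta}\bigr)\ge\min\bigl(L/m,\ p^{L/\eta}\bigr), \]
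as one sees by comparing $q$ with $L/m$. For fixed $L$ and $\eta$ and large $m$, it follows that $\delta\ge L/m$. Letting $\eta$ tend to zero proves the lemma.
\end{proof}

\end{document}
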